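\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\BAPA}{\mathsf{BAPA}}
\newcommand{\PA}{\mathsf{PA}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Univ}{\mathcal{U}}
\newcommand{\fin}{\mathsf{fin}}
\newcommand{\Split}{\mathsf{Split}}

\title{Least Witnesses Decide the First-Order Theory of\\
Sets with Cardinality Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The specification of a data structure typically says both which objects
it holds and how many. Such specifications can be written in $\BAPA$,
the first-order theory of sets, integers with addition, and cardinality.
Kuncak and Rinard showed that validity of a $\BAPA$ sentence of length
$n$ with $m$ quantifier blocks is decidable in space $2^{2^{O(mn)}}$,
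over finite and over infinite universes. Their proof passes the sizes of
Venn regions to a decision procedure for Presburger arithmetic, and
obtains the bound from a theorem of Reddy and Loveland.

We give a short proof that assumes no result about Presburger
arithmetic. It rests on one observation: the lexicographically least
witness for a block of quantifiers is determined by the linear forms
that nearly vanish on it. The resulting lemma needs only Cramer's rule,
and it yields decidability and the space bound together. We keep the
classical count of Venn regions, in a form that covers finite and
infinite sets in one induction. The decision procedure is exhaustive
search.
\end{abstract}

\section{Introduction}

A verification tool that models containers as sets must also reason
about their sizes, since programs store sizes in counters and compare
them with capacities. Boolean algebra with Presburger arithmetic
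($\BAPA$) is a logic for this purpose. It has quantifiers over sets and
over integers, and connects the two through terms $|b|$ that denote the
number of elements of a set $b$.

Kuncak and Rinard~\cite{KR} proved that $\BAPA$ has an elementary
decision procedure. Their argument has two halves. The first translates
$\BAPA$ into Presburger arithmetic ($\PA$) by counting the elements in
each region of a Venn diagram. The second decides the translated
sentence. That sentence has exponentially many variables, so the general
bound for $\PA$ loses an exponential. They avoid the loss by appealing
to Reddy and Loveland~\cite{RL}, who refine Cooper's quantifier
elimination procedure~\cite{Cooper} and analyze it by the number of
quantifier alternations. In a complete proof, this second half carries
most of the technical weight.

This paper replaces the second half by a short extremal argument. We
take the least witness for a whole block of quantifiers. If the linear
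forms that nearly vanish on it did not determine it, we could move it
both ways along a line, and one of the two moves would give a smaller
witness. The argument needs no disjunctive normal form, no elimination
of individual variables, and no polyhedral theory. It tracks a single
numerical parameter.

\paragraph{Contributions and Overview.}
After an example (Section~\ref{sec:example}), we proceed as follows.
\begin{enumerate}
\item We prove the \textbf{least witness lemma} and use it to bound all
integer quantifiers (Section~\ref{sec:witness}). This is the main
simplification.
\item We obtain the \textbf{translation} of $\BAPA$ into $\PA$, with
exponential size and no additional alternations, for \textbf{finite and
infinite sets} at once (Section~\ref{sec:bapa}). The idea of this step
belongs to earlier work~\cite{FV,KR}; we only shorten its proof.
\item We conclude \textbf{decidability} over finite, over infinite, and
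over all universes (Theorem~\ref{thm:decidable}), with the
\textbf{elementary upper bound} of~\cite{KR}
(Section~\ref{sec:complexity}).
\end{enumerate}
The theorems are those of~\cite{KR}. The proofs are self-contained, and
Section~\ref{sec:related} compares them with earlier ones.

\section{Example}
\label{sec:example}

Consider a cache with a finite set $\Univ$ of entries, of which those in
$x$ are clean. An eviction routine must select $k$ entries, at least a
third of them clean. Its precondition is
\[
  \exists y.\ |y|=k \ \land\ 3\,|y\cap x|\ge k .
\]
Only the numbers $i=|y\cap x|$ and $j=|y\cap x^c|$ matter, so the
precondition is equivalent to
\[
  \exists i,j.\ \ 0\le i\le |x| \ \land\ 0\le j\le |x^c|
  \ \land\ i+j=k \ \land\ 3i\ge k .
\]
Take the solution with least $i$. Then $(i-1,j+1)$ is not a solution, so
$i=0$, or $j=|x^c|$, or $3i-k\in\{0,1,2\}$. Together with $i+j=k$, each
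of these five equations expresses $(i,j)$ as an affine function of
$|x^c|$ and $k$. The truth of the precondition therefore depends only on
$k \bmod 3$ and on the signs of a few linear expressions in $|x|$,
$|x^c|$ and $k$. The next section carries out this reasoning in general.

\section{Least Witnesses}
\label{sec:witness}

\subsection{One Block of Quantifiers}

For $z\in\Z^d$ let $\|z\|=\max(1,|z_1|,\ldots,|z_d|)$. Let $K\ge2$ be an
integer. A \emph{$K$-row} is an integer row vector $a$ with
$\sum_i|a_i|\le K$. We write $z\equiv_K z'$ if
\begin{itemize}
\item $z$ and $z'$ are congruent modulo $K!$ in every coordinate, and
\item $az+c$ and $az'+c$ have the same sign (negative, zero, or
positive) for every $K$-row $a$ and every integer $c$ with $|c|\le K!$.
\end{itemize}
A subset of $\Z^d$ is \emph{$K$-stable} if it is a union of classes of
$\equiv_K$. Boolean combinations of $K$-stable sets are $K$-stable. The
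following lemma handles quantifiers.

\begin{lemma}[Least witness lemma]\label{lem:witness}
Let $S\subseteq\Z^d$ be $K$-stable, where $d\ge1$, and let $L=K^{4d}$.
Let $\pi:\Z^d\to\Z^p$ keep the first $p$ coordinates, where
$0\le p\le d$. Then
\begin{enumerate}
\item[(i)] $\pi(S)$ is $L$-stable;
\item[(ii)] every $u\in\pi(S)$ equals $\pi(z)$ for some $z\in S$ with
$\|z\|\le L!\,\|u\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $M=K!$ and $D=K^d$. Since $3d\le4^d\le D^2$, we have
$3dD^2\le D^4=L$, and hence $3dD^2M\le L!$.

Fix $u\in\pi(S)$. Among the $z\in S$ with $\pi(z)=u$, choose one for
which $(|z_1|,\ldots,|z_d|)$ is lexicographically least. Call a $K$-row
$a$ \emph{tight} if $|az|\le2MD$. Build an invertible $d\times d$ matrix
$A$ in three stages, keeping the rows linearly independent. First take
the unit rows $e_1,\ldots,e_p$. Next append tight rows until every tight
row lies in the span. Finally, complete the matrix with unit rows.

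Let $q=|\det A|$ and $C=qA^{-1}$. A determinant is bounded in absolute
value by the product of the $\ell_1$-norms of its rows. So $q\le D$, and
by Cramer's rule $C$ has integer entries of absolute value at most
$K^{d-1}$. Consequently,
\begin{equation}\label{eq:cramer}
  \text{for every $K$-row $a$, the entries of $aC$ have absolute value
  at most $D$.}
\end{equation}

\emph{The third stage adds no rows.} Otherwise, let $g\ne0$ be the last
column of $C$. Every row of $A$ but the last annihilates $g$, so
$\pi(g)=0$, and $ag=0$ for all tight $a$. If a $K$-row $a$ is not tight
and $|c|\le M$, then \eqref{eq:cramer} gives $M|ag|+|c|\le2MD<|az|$, so
$az+c$ and $a(z\pm Mg)+c$ all have the sign of $az$. Thus
$z\pm Mg\equiv_K z$, and both points lie in $S$ and project to $u$. Let
$i$ be the first index with $g_i\ne0$. Then $e_i$ is not tight, so
$|z_i|>M|g_i|$, and one of $|z_i\pm Mg_i|$ is less than $|z_i|$. This
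contradicts the choice of $z$.

\emph{The witness can be transported.} We now know that $Az=(u,t)$,
where the entries of $t$ have absolute value at most $2MD$. From
$qz=C(u,t)$ we get $\|z\|\le 2dD^2M\,\|u\|$, which proves~(ii).

For~(i), let $u'\equiv_L u$ and put $z'=A^{-1}(u',t)$. The first $p$
coordinates of $z'$ form $u'$. Since $K+q\le L$, the number $q!\,K!$
divides $L!$. Hence $z'-z=C(u'-u,0)/q$ is an integer vector divisible by
$M$. For a $K$-row $a$ and $|c|\le M$ we have
\[
  q(az+c)=aC(u,t)+qc=a'u+c', \qquad q(az'+c)=a'u'+c',
\]
where $a'$ consists of the first $p$ entries of $aC$, and $c'$ collects
the remaining terms. By \eqref{eq:cramer}, $\sum_i|a'_i|\le dD\le L$ and
$|c'|\le2dD^2M+DM\le L!$. The two right-hand sides therefore have the
same sign. It follows that $z'\equiv_K z$, so $z'\in S$ and
$u'\in\pi(S)$.
\end{proof}

\subsection{Several Blocks}

By $\PA$ we mean the part of the language in Figure~\ref{fig:syntax}
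that does not mention sets, interpreted over $\Z$. A \emph{block} of a
prenex formula is a maximal run of existential quantifiers or of
universal quantifiers.

\begin{lemma}\label{lem:bounded}
Consider a prenex $\PA$ sentence of length $N$ with $m$ blocks, and let
$H=2^{N(4N)^m}$. Its truth value does not change if, for every $i$, the
variables of the $i$-th block from the left are restricted to absolute
value at most $(H!)^i$.
\end{lemma}

\begin{proof}
Let $S_i$ be the set of values of the first $i$ blocks that make the
rest of the sentence true. By induction on terms, a term of length $r$
denotes some $az+c$ with $|c|+\sum_j|a_j|\le2^r$. All moduli are at most
$2^N$. Hence every atom defines a $2^N$-stable set, and $S_m$ is
$2^N$-stable.

The set $S_{i-1}$ is either the projection of $S_i$ or the complement of
the projection of its complement. Apply Lemma~\ref{lem:witness}(i) to
each block, from right to left. Each application raises the parameter to
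a power at most $4N$, so all parameters are at most $H$.

By Lemma~\ref{lem:witness}(ii), if the first $i-1$ blocks have values
bounded by $(H!)^{i-1}$ and block $i$ has a witness (a counterexample,
if it is universal), then it has one bounded by $(H!)^i$. By downward
induction on $i$, the restricted and unrestricted formulas that follow
block $i$ agree on all tuples bounded by $(H!)^i$. The case $i=0$ is the
claim.
\end{proof}

\section{Deciding $\BAPA$}
\label{sec:bapa}

\subsection{The Language}

\begin{figure}[t]
\[
\begin{array}{rcl}
F&::=&P \mid F\land F \mid F\lor F \mid \lnot F \mid
      \exists x.F \mid \forall x.F \mid \exists k.F \mid \forall k.F\\[2pt]
P&::=&B=B \mid B\subseteq B \mid \fin(B) \mid
      T=T \mid T<T \mid c\ \mathsf{dvd}\ T\\[2pt]
B&::=&x \mid \emptyset \mid \Univ \mid B\cup B \mid B\cap B \mid B^c\\[2pt]
T&::=&k \mid c \mid T+T \mid T-T \mid c\cdot T \mid \ |B|
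\end{array}
\]
\caption{Syntax of $\BAPA$. Integer constants $c$ are written in binary,
and $c>0$ in the divisibility atom $c\ \mathsf{dvd}\ T$.}
\label{fig:syntax}
\end{figure}

Figure~\ref{fig:syntax} gives the syntax. A model is determined by a
finite or infinite set $\Univ$. Set variables $x$ range over all subsets
of $\Univ$, and integer variables $k$ range over $\Z$. The atom
$\fin(b)$ says that $b$ is finite. As in~\cite{KR}, the term $|b|$ has
value $0$ when $b$ is infinite. The other constructs of~\cite{KR} are
abbreviations: their two constants describing the universe are $|\Univ|$
and $\fin(\Univ)$, and a propositional variable is an atom $k=1$ with
its own integer variable $k$.

We take sentences to be in prenex form, with distinct bound variables
and at least one quantifier. This form can be computed in polynomial
time. A block may contain variables of both sorts, and $m$ blocks mean
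$m-1$ alternations.

\subsection{From Sets to Integers}

Say that an integer $l$ \emph{codes} a set $R$ if $R$ is finite and has
exactly $l$ elements, or if $R$ is infinite and $l<0$. Define
\[
  \Split(l,i,j)\ \equiv\
  (i\ge0\land j\ge0\land l=i+j)\ \lor\ ((i<0\lor j<0)\land l<0).
\]
If $l$ codes $R$, then
\begin{equation}\label{eq:split}
  \Split(l,i,j)\iff
  \text{$R$ is a disjoint union of two sets coded by $i$ and $j$.}
\end{equation}
Indeed, when $i,j\ge0$, both sides say that $R$ has $i+j$ elements.
Otherwise both say that $R$ is infinite, because an infinite set has
finite subsets of every size and can also be cut into two infinite
parts.

Let $F$ be a sentence whose set variables are $x_1,\ldots,x_s$, in the
order of its prefix. For binary words $w$ of length at most $s$, define
the \emph{regions} $R_w$ by $R_\varepsilon=\Univ$ and
\[
  R_{w0}=R_w\cap x_j^c,\qquad R_{w1}=R_w\cap x_j
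  \qquad (w\in\{0,1\}^{j-1}).
\]
The regions of \emph{level} $j$, those with $w\in\{0,1\}^j$, are
disjoint and cover $\Univ$. Each set term $b$ is the union of the $R_w$
with $w\in W(b)$, where $W(b)\subseteq\{0,1\}^s$ is the set of
assignments that satisfy $b$ as a Boolean expression. Introduce an
integer variable $l_w$ for each region, write $\bar l_j$ for the tuple
of those at level $j$, and put
\[
  \Gamma_j\equiv\bigwedge_{w\in\{0,1\}^{j-1}}\Split(l_w,l_{w0},l_{w1}),
  \qquad
  \Phi_b\equiv\bigwedge_{w\in W(b)}l_w\ge0 .
\]
Read each set equality as two inclusions, and obtain $F^*$ from $F$ by
the replacements
\[
\begin{array}{rcl@{\qquad\quad}rcl}
\exists x_j.\,G&\mapsto&\exists\bar l_j.\,(\Gamma_j\land G^*), &
b\subseteq b'&\mapsto&\bigwedge_{w\in W(b)\setminus W(b')}l_w=0,\\[4pt]
\forall x_j.\,G&\mapsto&\forall\bar l_j.\,(\Gamma_j\Rightarrow G^*), &
\fin(b)&\mapsto&\Phi_b,\\[4pt]
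&&& |b|&\mapsto&k_b .
\end{array}
\]
Here $k_b$ is a fresh variable, bound at the end of the prefix under the
guard
\[
  \Big(\Phi_b\land k_b=\sum_{w\in W(b)}l_w\Big)\ \lor\
  (\lnot\Phi_b\land k_b=0).
\]
Exactly one value satisfies this guard, so either kind of quantifier may
bind $k_b$. We use the kind of the last block. No guard mentions a
variable bound after it, so we can move all quantifiers to the front in
their present order. The result is a prenex $\PA$ formula
$F^*(l_\varepsilon)$.

\begin{theorem}\label{thm:translation}
Let $F$ have length $n$ and $s$ set variables. Then $F^*$ has the same
sequence of existential and universal blocks as $F$. It has length
$2^sn^{O(1)}$ and is computable in time $2^{O(n)}$. If $l$ codes
$\Univ$, then $F$ holds in $\Univ$ if and only if $F^*(l)$ holds in
$\Z$.
\end{theorem}

\begin{proof}
The claims about blocks, length and time follow from the construction,
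since there are fewer than $2^{s+1}$ regions and at most $n$ atoms and
cardinality terms.

For the equivalence, let $G$ be obtained from $F$ by deleting an initial
part of the prefix, and let $x_1,\ldots,x_j$ be the set variables bound
in that part. We show by induction on $G$ that $G$ and $G^*$ agree under
every assignment in which $\bar l_j$ codes the regions of level $j$. For
the quantifier-free part this holds because each $b$ is the disjoint
union of its regions. An integer quantifier is the same on both sides.

Consider a quantifier over $x_j$, and suppose that $\bar l_{j-1}$ codes
level $j-1$. To choose $x_j$ is to cut each region of that level in two,
independently of the others. By \eqref{eq:split}, a tuple $\bar l_j$
satisfies $\Gamma_j$ exactly when it codes level $j$ for some choice of
$x_j$. Moreover, every choice of $x_j$ has such a tuple. By the
induction hypothesis, the body and its translation thus take the same
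set of truth values, which settles both $\exists$ and $\forall$.
\end{proof}

It follows that $F$ is valid over finite, over infinite, or over all
universes exactly when
\begin{equation}\label{eq:valid}
  \forall l.\ (l\ge0\Rightarrow F^*(l)),\qquad
  \forall l.\ (l<0\Rightarrow F^*(l)),\qquad\text{or}\qquad
  \forall l.\ F^*(l)
\end{equation}
is true, respectively. By Lemma~\ref{lem:bounded}, each of these
sentences can be evaluated by a finite search. This proves the main
theorem.

\begin{theorem}\label{thm:decidable}
Validity in $\BAPA$ is decidable over finite universes, over infinite
universes, and over all universes.
\end{theorem}

\paragraph{Two consequences.}
The translation changes arithmetic atoms only by substituting $k_b$ for
$|b|$. It therefore applies unchanged when $\PA$ is replaced by a
decidable extension, as in~\cite{KR}.

We also recover quantifier elimination over finite universes. By the
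induction above, a formula $G$ with free variables is equivalent to
$G^*$ with $|R_w|$ substituted for each free $l_w$. As in
Lemma~\ref{lem:bounded}, $G^*$ defines a $K$-stable set for a computable
$K$. Each of the finitely many classes of $\equiv_K$ is described by a
conjunction of sign conditions and congruences. So $G^*$ is equivalent
to the disjunction of those conjunctions that are consistent with it,
and Lemma~\ref{lem:bounded} lets us find them.

\section{Complexity}
\label{sec:complexity}

The search in Lemma~\ref{lem:bounded} stores at most $N$ integers of
$O(mH\log H)$ bits each, and evaluates a quantifier-free formula on
them. It runs in space $H^{O(1)}=2^{N^{O(m)}}$. If $F$ has length $n$
and $m$ blocks, then the prenex forms of the sentences \eqref{eq:valid}
have length $N=2^{O(n)}$ and at most $m+1$ blocks. Substituting gives
the bound of~\cite{KR}.

\begin{theorem}\label{thm:complexity}
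For $\BAPA$ sentences of length $n$ with $m$ quantifier blocks, each of
the three problems in Theorem~\ref{thm:decidable} can be solved in space
$2^{2^{O(mn)}}$, and hence in deterministic time $2^{2^{2^{O(mn)}}}$.
\end{theorem}

\section{Related Work}
\label{sec:related}

\paragraph{Sets with cardinalities.}
Feferman and Vaught~\cite[Theorem~8.2]{FV} reduced the theory of finite
sets with equicardinality to Presburger arithmetic; see B\`es~\cite{Bes}
for the history. Later treatments include those of
Revesz~\cite{Revesz}, Kuncak and Rinard~\cite{KR}, and van Benthem and
Icard~\cite{BI}. Kuncak, Nguyen and Rinard~\cite{KNR} refine the
complexity analysis in terms of alternating time. Every earlier proof
that we know relies on a separate theorem about Presburger arithmetic.

Our translation is essentially the algorithm $\alpha$ of~\cite{KR}.
Treating an infinite size as one more number is also an old idea: the
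reduction in~\cite{FV} works with addition of cardinals. A reader who
takes the Reddy--Loveland theorem for granted will therefore find here a
shorter form of the known reduction. The substantial saving is that the
proof no longer needs that theorem or the elimination procedure behind
it. Figure~\ref{fig:compare} summarizes the differences.

\begin{figure}[t]
\centering\small
\begin{tabular}{p{0.2\textwidth}|p{0.44\textwidth}|p{0.25\textwidth}}
task & in~\cite{KR} & here\\ \hline
set quantifiers &
region counting, by successive rewriting of a normal form &
region counting, by one substitution\\[3pt]
infinite sets &
a second splitting lemma and a second algorithm, with propositional
variables &
the same substitution\\[3pt]
integer quantifiers &
disjunctive normal form, rescaling of coefficients, and test points, for
each variable in turn &
Lemma~\ref{lem:witness}\\[3pt]
space bound &
the Reddy--Loveland theorem, cited &
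Lemma~\ref{lem:witness} again
\end{tabular}
\caption{Ingredients of the two proofs.}
\label{fig:compare}
\end{figure}

\paragraph{Presburger arithmetic.}
Lemma~\ref{lem:bounded} reproves Presburger's theorem~\cite{Presburger}
and the alternation-sensitive space bound of Reddy and
Loveland~\cite{RL}. For a single variable, the observation that a least
witness lies near a boundary underlies Cooper's
procedure~\cite{Cooper}. Bounding quantifiers through equivalence
relations defined by signs and residues is the method of Ferrante and
Rackoff~\cite{FR}, who extend tuples by one coordinate at a time.
Lemma~\ref{lem:witness} extends them by a whole block, which is what
Theorem~\ref{thm:complexity} requires.

\paragraph{Small and affine witnesses.}
The closest result to Lemma~\ref{lem:witness} is due to Haase, Krishna,
Madnani, Mishra and Zetzsche~\cite{HKMMZ}. They show that a solvable
system of integer inequalities has a solution that is an affine
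function, with small coefficients, of its right-hand side, and they use
this to eliminate a block of quantifiers. Their proof works with minimal
faces of polyhedra and generators of cones. Chistikov, Mansutti and
Starchak~\cite{CMS}, developing an observation of
Weispfenning~\cite{W}, eliminate a block by guessing small slacks during
fraction-free Gaussian elimination.

Thus affine witnesses are not new. Neither are bounds on small integer
solutions~\cite{BT,GS,Papadimitriou}, and moving both ways along a
kernel vector is the textbook proof that a vertex of a polyhedron is
determined by its tight constraints~\cite{Schrijver}. Our contribution
is to apply that move directly to the least point in a fibre of a stable
set. Stability is preserved by complement, so the argument can be
repeated across alternations without ever producing a system of
inequalities.

\section{Conclusion}

We have derived the decidability of $\BAPA$, its alternation-preserving
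translation into $\PA$, and its elementary space bound from two facts. A
set matters only through the sizes of the parts into which it cuts the
existing regions. A least witness is determined by the linear forms that
nearly vanish on it. The first fact turns set quantifiers into integer
quantifiers, and the second confines those to a finite range.

\end{document}
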